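\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\MSE}{\overline{MSE}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Phase Transition\\ in Spectral Group Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral group synchronization estimates elements of a compact group from the leading eigenvectors of a block matrix of noisy pairwise ratios. Romanov and Gavish found the limiting error of these eigenvectors under missing data, Haar-distributed outliers and Gaussian noise. We give a short, self-contained proof of their theorem at all noise levels, including the critical one. On random vectors of low degree, the centered data matrix acts almost as an isometry plus its adjoint, and the range of the isometry is almost orthogonal to the signal. These facts take three applications of the Cauchy--Schwarz inequality. A three-term recurrence then gives the almost sure limit of the error. The proof counts no walks and uses no resolvents, concentration of measure or earlier results on random matrices. It also gives the consistency of their risk estimate.
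\end{abstract}

\section{Introduction}

Group synchronization asks for $n$ elements $g_1,\ldots,g_n$ of a group $\Gr$, given unreliable readings of some of the ratios $g_ig_j^{-1}$. A well-known instance is the orientation of images in cryo-electron microscopy \cite{SS11}. For compact $\Gr$, the spectral method of Singer \cite{Sin11} represents the readings by $d\times d$ matrices, arranges them in a block matrix, and extracts its top $d$ eigenvectors. Romanov and Gavish \cite{RG20} gave a formula for the limiting error of these eigenvectors. It displays a transition of Baik--Ben Arous--P\'ech\'e type \cite{BBP05}: past a critical noise level, the eigenvectors are asymptotically orthogonal to the signal.

The argument of \cite{RG20} has several stages. A high-moment estimate separates signal from noise. Girko's theorem \cite{Gir96} gives a semicircle law for the noise, and the Bai--Yin count of closed walks \cite{BY88} locates its edges. Talagrand's inequality supplies the isotropy needed for the perturbation theory of \cite{BGN11}, and the Davis--Kahan theorem carries the result back to the data. Very low noise needs one more moment estimate. The Davis--Kahan step requires a spectral gap, so at and past the critical noise level the formula is supported there by experiments.

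There are two other well-developed routes to transitions of this kind. One goes through local laws for the resolvent \cite{KY13}; see \cite{CK25} for synchronization over cyclic and circle groups, and \cite{DFW26} for sparse noise. The other \cite{BCSvH24} compares the matrix with a Gaussian one by universality \cite{BvH24}, compares that with a free operator, and analyzes the operator by Lehner's formula. Both routes give much more than is needed here, and both rest on substantial theorems.

We instead let the random matrix act by multiplication on random vectors of low degree, and split this action into creation and annihilation parts. The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26}, who bound norms of Gaussian series in this way and announce an extension to independent sums. Heidary \cite{Hei26} uses a related representation for sparse embeddings. The splitting, and its link with three-term recurrences, is the quantum decomposition of \cite{AB98,HO07}. Our notion of degree comes from the Hoeffding decomposition \cite{Hoe48,ES81}. We read the eigenvector overlap from the spectral measure in the direction of the signal, following Noiry \cite{Noi19}, who obtains this measure from resolvent estimates and quotes the norm bound. For the identification of spectral limits by orthogonal polynomials, see also \cite{Sod07}.

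What we add is an estimate that brings the signal into the operator calculus. With it, the lemma that bounds the norm of the noise also gives almost sure convergence of the spectral measure, and these two facts decide the whole transition.

\section{Notation and setup}

\paragraph{Observations.}
Fix a compact group $\Gr$ and a continuous unitary representation $\pi:\Gr\to U(d)$. The elements $g_1,\ldots,g_n$ are arbitrary; if they are random and independent of the noise, we condition on them. Let $X$ be the $nd\times d$ matrix with blocks $X_i=\pi(g_i)$. Then
\[
P=\tfrac1n XX^*
\]
is an orthogonal projection of rank $d$. We write $|x|$ for the Euclidean norm and $\op{M}$ for the spectral norm. Eigenvalues are listed in decreasing order.

\paragraph{Noise model.}
The parameters $p,q\in(0,1]$ and $\sigma\ge0$ may depend on $n$. Each pair $i<j$ is observed with probability $q$. For an unobserved pair put $y_{ij}=0$, and for an observed pair put
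\[
y_{ij}=\pi(g_{ij})+\frac{\sigma}{\sqrt d}\,\xi_{ij}.
\]
Here $g_{ij}$ equals $g_ig_j^{-1}$ with probability $p$ and is otherwise drawn from Haar measure. The $d\times d$ matrix $\xi_{ij}$ has i.i.d.\ standard Gaussian entries, real or complex. All these choices are independent. The joint law over different $n$ is arbitrary.

\paragraph{The spectral method and its error.}
Let $Y$ be the Hermitian matrix with blocks $y_{ij}$, where $y_{ji}=y_{ij}^*$ and $y_{ii}=I$. The columns of $\tilde X$ are orthonormal eigenvectors for its $d$ largest eigenvalues, with ties broken in any way. The error before rounding, called the MSE proxy in \cite{RG20}, is
\[
\MSE(X,\tilde X)=\|P-\tilde X\tilde X^*\|_F^2=2d-2\tr(\tilde X^*P\tilde X).
\]

\paragraph{Contributions.}
We prove both main results of \cite{RG20} under the following assumptions.

\begin{assumption}\label{as:prob}
$npq\to\infty$ and $nq/\log^2 n\to\infty$.
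\end{assumption}

\begin{assumption}\label{as:rep}
The Haar average $\int_\Gr\pi(g)\,dg$ is zero.
\end{assumption}

The hypotheses of \cite{RG20} are that $pq=\omega(\log^c(n)/n)$ for an unspecified constant $c>1$, and that $\pi$ is nontrivial and irreducible. The first, with $c=2$, implies Assumption~\ref{as:prob}. The second implies Assumption~\ref{as:rep}, since every vector in the range of the Haar average is fixed by $\pi$.

\section{Main results}

\begin{theorem}[Limiting error]\label{thm:mse}
Let Assumptions \ref{as:prob} and \ref{as:rep} hold, and let
\[
\beta_n=\frac{\sqrt{1-p+\sigma^2}}{p\sqrt{qn}}\longrightarrow\frac1\gamma\in[0,\infty].
\]
Then, almost surely,
\[
\lim_{n\to\infty}\MSE(X,\tilde X)=
\begin{cases}2d/\gamma^2&\text{if }\gamma>1,\\ 2d&\text{if }\gamma\le1.\end{cases}
\]
\end{theorem}

\begin{theorem}[Estimating the error from the data]\label{thm:est}
Put $\eta=\lambda_1(Y)/\lambda_{d+1}(Y)$ and
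\[
\hat\phi(Y)=\frac{2d}{\big(\eta+\sqrt{\eta^2-1}\big)^2},
\]
read as $0$ when $\lambda_{d+1}(Y)=0$. Under the hypotheses of Theorem~\ref{thm:mse}, $\MSE(X,\tilde X)-\hat\phi(Y)\to0$ almost surely.
\end{theorem}

\begin{remark}
Assumption~\ref{as:rep} allows reducible representations. It covers $SO(2)$ acting by $2\times2$ rotations, an example that the appendix of \cite{RG20} leaves outside its analysis.
\end{remark}

\begin{remark}
When $\sigma=0$, one may replace $\log^2n$ by $\log n$ in Assumption~\ref{as:prob}. The proof is unchanged, with $\varepsilon=2/\sqrt{nq}$ in \eqref{eq:blocks} below.
\end{remark}

\paragraph{Outline.}
Section~\ref{sec:main} deduces Theorem~\ref{thm:mse} from a statement on random block matrices, Theorem~\ref{thm:rmt}, which is proved in Section~\ref{sec:rmt}. Section~\ref{sec:add} proves Theorem~\ref{thm:est} and is not needed for Theorem~\ref{thm:mse}. The Appendix evaluates one classical integral.

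\section{Proof of the main results}\label{sec:main}

\paragraph{Truncation step.}
Replace by zero each entry of each $\xi_{ij}$ whose modulus exceeds $3\sqrt{\log n}$. A given entry is affected with probability at most $2n^{-9/2}$, so $Y$ changes with probability at most $d^2n^{-5/2}$. By the Borel--Cantelli lemma we may work with the truncated model from now on. The entries of $\xi_{ij}$ remain independent and symmetric. Their absolute second moment $t$ satisfies $t\le1$ and $t\to1$.

\paragraph{Centering step.}
Assumption~\ref{as:rep} and unitarity give, for all $i\ne j$,
\[
\E y_{ij}=pq\,X_iX_j^*,\qquad \E\, y_{ij}^*y_{ij}=q(1+t\sigma^2)I.
\]
Put $s=\sqrt{nq(1+\sigma^2)}$ and $\theta=npq/s$. Let $W$ have blocks $w_{ij}=(y_{ij}-\E y_{ij})/s$, so that $w_{ii}=0$. We have the exact identity
\begin{equation}\label{eq:H}
Y=(1-pq)I+sH,\qquad H=\theta P+W.
\end{equation}
Since $\theta^{-2}=\beta_n^2+1/(npq)$, we have $\theta\to\gamma$. For $i\neq j$ the blocks satisfy
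\begin{equation}\label{eq:blocks}
\E w_{ij}=0,\qquad \E\, w_{ij}^*w_{ij}=\frac\kappa n I,\qquad \op{w_{ij}}\le\varepsilon,
\end{equation}
where
\[
\kappa=\frac{1+t\sigma^2}{1+\sigma^2}-\frac{\theta^2}{n},\qquad
\varepsilon=\frac{2+3\sqrt{d\log n}}{\sqrt{nq}}.
\]
Thus $\kappa\le1$ and $\varepsilon^2\log n\to0$. If $\gamma<\infty$, then also $\kappa\to1$.

By \eqref{eq:H}, the columns $u_1,\ldots,u_d$ of $\tilde X$ extend to an orthonormal eigenbasis $u_1,\ldots,u_{nd}$ of $H$, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_{nd}$. Set
\[
a_i=|Pu_i|^2,\qquad \alpha_n=\frac1d\sum_{i=1}^d a_i,\qquad
\nu_n=\frac1d\sum_{i=1}^{nd}a_i\,\delta_{\lambda_i}.
\]
Then $\nu_n$ is a probability measure, and $\MSE(X,\tilde X)=2d(1-\alpha_n)$. Theorem~\ref{thm:mse} therefore says that $\alpha_n\to\alpha$ almost surely, where $\alpha=1-\gamma^{-2}$ for $\gamma>1$ and $\alpha=0$ for $\gamma\le1$.

\begin{theorem}[Norm and spectral measure]\label{thm:rmt}
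Let $W$ be a Hermitian $nd\times nd$ matrix with zero diagonal blocks and independent blocks above the diagonal. Suppose that \eqref{eq:blocks} holds for all $i\ne j$, with $\kappa\le1$ and $\varepsilon^2\log n\to0$. Then the following hold almost surely.
\begin{enumerate}
\item[(a)] $\limsup\op{W}\le2$.
\item[(b)] If $\kappa\to1$ and $\theta\to\gamma\in[0,\infty)$, the measure $\nu_n$ of $H=\theta P+W$ converges weakly to
\[
\mu_\gamma=\frac{\sqrt{4-x^2}}{2\pi(1-\gamma x+\gamma^2)}\,\mathbf 1_{|x|<2}\,dx+\alpha\,\delta_{\gamma+1/\gamma},
\]
where the atom is absent for $\gamma\le1$.
\end{enumerate}
\end{theorem}

Fix an outcome for which these conclusions hold. The rest of the proof of Theorem~\ref{thm:mse} is deterministic. Weyl's inequality and the identity $\lambda_i=u_i^*Hu_i$ give
\begin{equation}\label{eq:weyl}
|\lambda_{d+1}|\le\op W,\qquad
\theta-\op W\le\lambda_i\le\theta a_i+\op W\quad(1\le i\le d).
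\end{equation}

\subsection{The noisy case: $\gamma<\infty$}

The eigenvalues of $H$ stay bounded. Choose a subsequence along which $\alpha_n$ tends to its upper limit and $\lambda_1,\ldots,\lambda_d$ all converge. Let $F$ be the finite set of their limits, and $F_\delta$ its closed $\delta$-neighborhood. Along the subsequence we eventually have $\alpha_n\le\nu_n(F_\delta)$, so weak convergence gives $\limsup\alpha_n\le\mu_\gamma(F_\delta)$. Letting $\delta\downarrow0$,
\[
\limsup\alpha_n\le\mu_\gamma(F)\le\alpha.
\]
This settles the case $\gamma\le1$.

If $\gamma>1$, pick $b$ with $2<b<\gamma+1/\gamma$. By \eqref{eq:weyl}, eventually $\lambda_{d+1}<b$. Hence
\[
\liminf\alpha_n\ge\liminf\nu_n\big((b,\infty)\big)\ge\mu_\gamma\big((b,\infty)\big)=\alpha.
\]

\subsection{The case of vanishing noise: $\gamma=\infty$}

By \eqref{eq:weyl}, $1\ge a_i\ge1-2\op W/\theta\to1$ for $i\le d$. So $\alpha_n\to1$, and Theorem~\ref{thm:mse} is proved. \qed

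\section{Spectrum of the block matrix: proof of Theorem \ref{thm:rmt}}\label{sec:rmt}

\subsection{The noise as an operator}

Let $\Hc$ be the Hilbert space of square-integrable $\C^{nd}$-valued functions of $W$, with $\langle f,g\rangle=\E f^*g$ and $\|f\|^2=\E|f|^2$. Denote the $d$-dimensional blocks of $f$ by $f_1,\ldots,f_n$. Random matrices act on $\Hc$ by multiplication.

For an unordered pair $e=\{i,j\}$, let $E_e=E_{ij}$ be the operator that averages over $w_{ij}$, and put $D_e=1-E_e$. These operators act coordinatewise on random vectors of any dimension. By independence they are commuting orthogonal projections. So $\Hc$ is an orthogonal sum of subspaces $\Hc_S$, indexed by sets $S$ of pairs, where $D_e$ acts on $\Hc_S$ as $1$ if $e\in S$ and as $0$ otherwise.

Vectors in $\Hc_S$ are said to have \emph{degree} $|S|$, and we put $\Hc_{\le k}=\bigoplus_{|S|\le k}\Hc_S$. Then
\begin{equation}\label{eq:degree}
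\sum_e\|D_ef\|^2\le k\|f\|^2\qquad(f\in\Hc_{\le k}).
\end{equation}
Deterministic matrices commute with every $D_e$. Hence $P$ preserves degree, and \eqref{eq:degree} also holds with $f_j$ or $X^*f$ in place of $f$. For an operator $A$ on $\Hc$, write
\[
\|A\|_k=\sup\{\|Af\|:f\in\Hc_{\le k},\ \|f\|\le1\}.
\]

Let $W_e$ be the matrix that keeps only the blocks $w_{ij}$ and $w_{ji}$ of $W$. It commutes with $E_{e'}$ for $e'\ne e$, and $E_eW_eE_e=0$ because it is centered. Expanding $D_eW_eD_e$ and summing over $e$ gives
\begin{equation}\label{eq:split}
W=L+L^*+R,\qquad L=\sum_eW_eE_e,\qquad R=\sum_eD_eW_eD_e.
\end{equation}
The operator $W_eE_e$ kills $\Hc_S$ if $e\in S$, and maps it into $\Hc_{S\cup\{e\}}$ otherwise. So $L$ raises degree by one and $L^*$ lowers it by one, while $R$ preserves each $\Hc_S$.

\begin{lemma}[Three estimates]\label{lem:three}
For every $k\ge0$,
\begin{enumerate}
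\item[(i)] $\|R\|_k\le\varepsilon\sqrt{2k}$;
\item[(ii)] $\|L^*L-\kappa\|_k\le(3k+1)/n$;
\item[(iii)] $\|L^*P\|_k\le\sqrt{2k/n}$ and $\|PL\|_k\le\sqrt{2(k+1)/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $R$ is self-adjoint and preserves each $\Hc_S$, it suffices to bound its quadratic form on one $\Hc_S$ with $|S|\le k$. There $\langle f,Rf\rangle=\langle f,\sum_{e\in S}W_ef\rangle$. At most $2k$ ordered pairs $(i,j)$ have $\{i,j\}\in S$, so Cauchy--Schwarz gives
\[
|\langle f,Rf\rangle|\le\varepsilon\sum_{(i,j):\,\{i,j\}\in S}\|f_i\|\,\|f_j\|\le\varepsilon\sqrt{2k}\,\|f\|^2.
\]

(ii) In blocks, $(Lf)_i=\sum_{j\ne i}\ell_{ij}f_j$ with $\ell_{ij}=w_{ij}E_{ij}$. The operator $\ell_{ij}$ commutes with $D_e$ for $e\ne\{i,j\}$, and \eqref{eq:blocks} gives
\begin{equation}\label{eq:ell}
\ell_{ij}=D_{ij}\ell_{ij},\qquad \ell_{ij}^*\ell_{ij}=\frac\kappa nE_{ij}.
\end{equation}
In particular $\ell_{ij}$ has norm at most $n^{-1/2}$. For $f\in\Hc_{\le k}$, expand
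\[
\|Lf\|^2=\sum_i\sum_{j,l\ne i}\langle\ell_{ij}f_j,\ell_{il}f_l\rangle.
\]
The terms with $j=l$ add up to
\[
\frac\kappa n\sum_j\sum_{i\ne j}\big(\|f_j\|^2-\|D_{ij}f_j\|^2\big).
\]
By \eqref{eq:degree}, this is within $\frac{k+1}n\|f\|^2$ of $\kappa\|f\|^2$. In a term with $j\ne l$, insert $D_{ij}$ and $D_{il}$ using \eqref{eq:ell}, and move each to the other side of the inner product:
\[
|\langle\ell_{ij}f_j,\ell_{il}f_l\rangle|
=|\langle\ell_{ij}D_{il}f_j,\ell_{il}D_{ij}f_l\rangle|
\le\frac1{2n}\big(\|D_{il}f_j\|^2+\|D_{ij}f_l\|^2\big).
\]
These terms contribute at most $\frac1n\sum_j\sum_{i\ne l}\|D_{il}f_j\|^2\le\frac{2k}n\|f\|^2$. Since $L^*L-\kappa$ is self-adjoint and preserves $\Hc_{\le k}$, this proves (ii).

(iii) Let $g\in\Hc_{\le k}$ and put $h=X^*g/\sqrt n$. Then $\|h\|\le\|g\|$ and $(Pg)_i=X_ih/\sqrt n$. For any $f\in\Hc$, we use \eqref{eq:ell}, Cauchy--Schwarz and \eqref{eq:degree} to get
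\[
|\langle Pg,Lf\rangle|
=\frac1{\sqrt n}\Big|\sum_{i\ne j}\langle X_iD_{ij}h,\ell_{ij}f_j\rangle\Big|
\le\frac1n\sum_{i\ne j}\|D_{ij}h\|\,\|f_j\|
\le\sqrt{\frac{2k}n}\,\|g\|\,\|f\|.
\]
This is the first bound. For the second, take $f\in\Hc_{\le k}$ and apply the same inequality to $g=PLf\in\Hc_{\le k+1}$.
\end{proof}

\subsection{From operators to almost sure bounds}

Consider sequences of operators $A=(A_n)$ that raise degree by at most some $r$ independent of $n$. Every operator below is of this kind. Define
\[
[A]=\sup_{C>0}\,\limsup_{n\to\infty}\|A_n\|_{C\log n},
\]
and write $A\simeq B$ if $[A-B]=0$. This quantity is subadditive. Where it is finite it is also submultiplicative, because $\|AB\|_k\le\|A\|_{k+r}\|B\|_k$. So relations $\simeq$ may be added, and multiplied by any $A$ with $[A]<\infty$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $M=M_n$ be a bounded Hermitian $nd\times nd$ matrix function of $W$. Suppose that multiplication by $M$ raises degree by at most a fixed $r$. Then $\limsup\op M\le[M]$ almost surely.
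\end{lemma}

\begin{proof}
Take $[M]<a<b$, and let $m$ be the least integer with $(a/b)^{2m}\le n^{-3}$. Then $m=O(\log n)$, so $\|M\|_{rm}\le a$ for large $n$. A standard basis vector $x$ of $\C^{nd}$ has degree zero, and therefore $\|M^mx\|\le a^m$. Summing over these $x$,
\[
\Pr\big(\op M>b\big)\le b^{-2m}\,\E\tr M^{2m}=b^{-2m}\sum_x\|M^mx\|^2\le d\,n^{-2}.
\]
Apply the Borel--Cantelli lemma, and let $b$ decrease to $[M]$ along a sequence.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:rmt}}

Lemma~\ref{lem:three} gives $[R]=0$ and $[L]\le1$. Since $L^*$ maps $\Hc_{\le k}$ into itself, $\|L^*\|_k\le\|L\|_k$, and so $[L^*]\le1$. Thus $[W]\le2$ by \eqref{eq:split}, and Lemma~\ref{lem:transfer} proves (a).

Under the hypotheses of (b), Lemma~\ref{lem:three} gives
\[
H\simeq\gamma P+L+L^*,\qquad L^*L\simeq1,\qquad L^*P\simeq0,\qquad PL\simeq0.
\]
It follows that
\[
HP\simeq\gamma P+LP,\qquad HL^jP\simeq L^{j+1}P+L^{j-1}P\quad(j\ge1).
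\]
Define polynomials by the matching recurrence,
\[
Q_0=1,\qquad Q_1=x-\gamma,\qquad Q_{j+1}=xQ_j-Q_{j-1}\quad(j\ge1).
\]
By induction, $Q_j(H)P\simeq L^jP$. Hence $PQ_j(H)P\simeq0$ for each fixed $j\ge1$.

Now $PQ_j(H)P$ is a Hermitian random matrix of rank at most $d$, and it raises degree by at most $j$. Lemma~\ref{lem:transfer} shows that, almost surely,
\[
\Big|\int Q_j\,d\nu_n\Big|=\frac1d\,\big|\tr PQ_j(H)P\big|\le\op{PQ_j(H)P}\longrightarrow0\qquad\text{for all }j\ge1.
\]
The measure $\mu_\gamma$ has mass one and satisfies $\int Q_j\,d\mu_\gamma=0$ for $j\ge1$; see the Appendix. The $Q_j$ span all polynomials, so every moment of $\nu_n$ tends to that of $\mu_\gamma$. By (a) the supports of the $\nu_n$ stay bounded, and the Weierstrass approximation theorem gives (b). \qed

\section{Additional proofs: Theorem \ref{thm:est}}\label{sec:add}

\paragraph{The case $\gamma<\infty$.}
By Theorem~\ref{thm:rmt}(b), every open interval of positive $\mu_\gamma$-measure eventually contains an eigenvalue of $H$. Applying this to $d+1$ disjoint intervals just below $2$ gives $\liminf\lambda_{d+1}\ge2$. With \eqref{eq:weyl}, we get $\lambda_{d+1}\to2$.

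Put $\bar\gamma=\max(\gamma,1)$. The largest point in the support of $\mu_\gamma$ is $\rho=\bar\gamma+1/\bar\gamma\ge2$, so $\liminf\lambda_1\ge\rho$. Fix $b>\rho$. Whenever $\lambda_1\ge b$, \eqref{eq:weyl} gives
\[
b\le\theta d\,\nu_n\big([b,\infty)\big)+\op W.
\]
The right side has upper limit at most $2$, so this happens only finitely often. Thus $\lambda_1\to\rho$.

Since $s\to\infty$, \eqref{eq:H} gives $\eta\to\rho/2$, with $\eta\ge1$ for large $n$. So $\hat\phi(Y)\to2d/\bar\gamma^2$, which is the limit in Theorem~\ref{thm:mse}.

\paragraph{The case $\gamma=\infty$.}
By \eqref{eq:H}, \eqref{eq:weyl} and $s\theta=npq$,
\[
\lambda_1(Y)=(1+o(1))\,npq,\qquad\lambda_{d+1}(Y)=o(npq).
\]
So $\hat\phi(Y)\to0$ as required, provided that $\lambda_{d+1}(Y)\ge0$ for all large $n$. It remains to check this sign.

For large $n$ with $pq\le1/2$ we have $\lambda_1(Y)<n$. The sign then follows from
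\[
nd=\tr Y\le d\,\lambda_1(Y)+(n-1)d\,\lambda_{d+1}(Y).
\]

For $n$ with $pq>1/2$, fix three indices. With probability at least $1/8$, all three pairs among them are observed and are not outliers. Given this event, the corresponding $3d\times3d$ principal submatrix of $Y$ is $G+Z$, where $G$ is deterministic and positive semidefinite, and $Z$ has the same law as $-Z$. Weyl's inequality gives
\[
\lambda_{d+1}(G+Z)+\lambda_{d+1}(G-Z)\ge\lambda_{2d+1}(2G)\ge0.
\]
Hence $\lambda_{d+1}(G+Z)\ge0$ with conditional probability at least $1/2$, and in that case $\lambda_{d+1}(Y)\ge0$ by interlacing. Disjoint triples are independent, so $\Pr(\lambda_{d+1}(Y)<0)\le(15/16)^{\lfloor n/3\rfloor}$. The Borel--Cantelli lemma completes the proof. \qed

\appendix
\section*{Appendix: Chebyshev polynomials and the measure $\mu_\gamma$}

The measure $\mu_\gamma$ is classical (see \cite{Noi19}). We verify the two properties used above.

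The Chebyshev polynomials $U_j(2\cos\varphi)=\sin((j+1)\varphi)/\sin\varphi$ are orthonormal for the semicircle law $\mu_0$. They satisfy $U_{j+1}=xU_j-U_{j-1}$, with $U_{-1}=0$ and $U_0=1$. The recurrence gives $Q_j=U_j-\gamma U_{j-1}$. It also gives, for $0\le z<1$ and uniformly on $[-2,2]$,
\[
\frac1{1-zx+z^2}=\sum_{j\ge0}z^jU_j(x),\qquad\text{so that}\qquad
\int\frac{U_j(x)}{1-zx+z^2}\,d\mu_0(x)=z^j.
\]
The last identity extends to $z=1$ by dominated convergence, since $1-zx+z^2\ge z(2-x)$ and $1/(2-x)$ is $\mu_0$-integrable. Thus $\int U_j\,d\mu_\gamma=\gamma^j$ when $\gamma\le1$.

When $\gamma>1$, take $z=1/\gamma$ for the continuous part and add the atom:
\[
\int U_j\,d\mu_\gamma=\gamma^{-j-2}+(1-\gamma^{-2})\,\frac{\gamma^{j+1}-\gamma^{-j-1}}{\gamma-\gamma^{-1}}=\gamma^j.
\]
In both cases $\mu_\gamma$ has mass one, and $\int Q_j\,d\mu_\gamma=\gamma^j-\gamma\cdot\gamma^{j-1}=0$ for every $j\ge1$.

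\end{document}
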